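\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title{Interacting Brownian Particles: Stationary States in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinitely many Brownian particles in $\R^d$, coupled by a smooth, nonnegative pair potential of finite range. We prove, in every dimension, that a solution of the stationary Kolmogorov equation which obeys a Ruelle bound within the strongly mixing range of densities is a mixture of Gibbs measures. Neither translation invariance nor finite entropy is assumed. The classical free energy estimate permits a dissipation of order $L^{d-2}$ in a ball of radius $L$, which is inconclusive for $d\ge3$. We lower this exponent repeatedly, by passing back and forth between the Dirichlet form and the large-scale regularity of the density.
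\end{abstract}

\maketitle

\section{Introduction}

Gibbs measures are stationary for the stochastic dynamics built from their Hamiltonian, and it is an old question whether there are any other stationary measures. Holley's free energy method \cite{Ho} excludes them among translation invariant measures. For many lattice models in dimensions one and two, it also works without translation invariance \cite{HS,F82}. In dimension $d\ge3$ it leaves room for a stationary state which dissipates free energy supplied from infinity.

We will exclude such states, throughout the strongly mixing phase, for the interacting Brownian particles
\begin{equation}\label{eq:sde}
dX_i=-\sum_{j\ne i}\nabla V(X_i-X_j)\,dt+\sqrt2\,dW_i,\qquad X_i\in\R^d.
\end{equation}
Throughout, $V\in C^2(\R^d)$ is even, nonnegative and zero outside the unit ball. A configuration is a locally finite counting measure $\omega$. With $U(x,\omega):=\sum_{y\in\omega}V(x-y)$, the generator is
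\[
\cL F(\omega)=\sum_{x\in\omega}\big(\Delta_x-\nabla U(x,\omega)\cdot\nabla_x\big)F(\omega).
\]
A probability measure $\mu$ with finite local moments is \emph{stationary} if $\int\cL F\,d\mu=0$ for all smooth local $F$; see Section \ref{sec:prelim}. By It\^o's formula, this covers invariant laws of \eqref{eq:sde} whenever the process can be constructed.

Let $z_*\in(0,\infty]$ be the threshold activity for strong spatial mixing, recalled at \eqref{eq:ssm}. For $z<z_*$ there is a unique Gibbs measure $\nu_z$. We denote its density by $\rho(z)$ and set $\rho_*:=\sup_{z<z_*}\rho(z)$. We call $\mu$ \emph{dilute} if, as $L\to\infty$ through powers of two,
\begin{align}
\mu\Big(\sup_{|x|\le L}\omega(B(x,1))>\delta\log L\Big)&=O(L^{-\infty})\quad\text{for every }\delta>0,\tag{D1}\label{D1}\\
\mu\big(\omega(Q)>\xi|Q|\text{ for some cube }Q\subset B_L\text{ of side }\sqrt L\big)&=O(L^{-\infty})\quad\text{for some }\xi<\rho_*.\tag{D2}\label{D2}
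\end{align}
Here $B_L=B(0,L)$ is the open ball, and $O(L^{-\infty})$ means smaller than every power of $L$. If the correlation functions of $\mu$ obey a Ruelle bound $\rho_n\le\xi^n$ with $\xi<\rho_*$, then $\int e^{t\omega(A)}d\mu\le\exp((e^t-1)\xi|A|)$ for $t\ge0$, and so $\mu$ is dilute.

\begin{theorem}\label{thm:main}
Let $d\ge1$. A probability measure $\mu$ is stationary and dilute if and only if $\mu=\int\nu_z\,\varpi(dz)$ for a probability measure $\varpi$ with compact support in $[0,z_*)$. In particular, every stationary measure obeying a Ruelle bound with $\xi<\rho_*$ is a mixture of Gibbs measures, and hence is reversible and translation invariant.
\end{theorem}

The range of densities can be made explicit. Put $C_V:=\int(1-e^{-V})$. Michelen and Perkins \cite{MP} proved that $z_*\ge e/C_V$. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJM} proved that $z_*=\infty$ if $1-e^{-V}$ has nonnegative Fourier transform. By \eqref{eq:rho} below,
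\[
\rho_*\ge\frac{e}{(1+e)C_V}\ \text{ always},\qquad \rho_*=\infty\ \text{ if $1-e^{-V}$ is positive definite}.
\]
In the second case, Theorem \ref{thm:main} classifies the stationary measures obeying any Ruelle bound at all.

\subsection{Statement of Results}

The dissipation in $B_r$ will be measured by a Dirichlet form $I_L(r)$, defined at \eqref{eq:I}. Since $\mu$ need not have densities, it is computed after a regularisation whose size is a negative power of $L$. The scale $L$ is always a power of two. We write $A\lesssim B$ if, for each $\delta>0$, we have $A\le L^\delta B+L^{-1/\delta}$ for all large $L$. We consider the growth conditions
\begin{equation}
I_L(KL)\lesssim L^{d-2-\theta}\quad\text{for every fixed }K.\tag{$\mathrm F_\theta$}
\end{equation}
The usual free energy estimate corresponds to $\theta=0$, whereas we need $\theta>d-2$.

Let $\beta_m$ be the $m$-fold convolution of $1_{[0,1)}$, and $\varphi(x):=\prod_a\beta_4(x_a)$. The block densities are
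\[
u^\ell_j:=\langle\varphi_{\ell,j},\omega\rangle,\qquad \varphi_{\ell,j}(x):=\ell^{-d}\varphi(x/\ell-j),\qquad j\in\mathbb Z^d.
\]
For lattice indices, $|j|$ is the maximum norm and $\avg$ is the arithmetic mean. From $(\mathrm F_\theta)$ and the Poincar\'e inequality, one expects the block densities in $B_L$ to have mean square oscillation $L^{-\theta}$. The first ingredient is that stationarity forces a better exponent.

\begin{theorem}[Regularity of the Density]\label{thm:density}
There is $\kappa=\kappa(d,V,\xi)\in(0,\frac1{d+3}]$ with the following property. Let $\mu$ be stationary and dilute, and let $(\mathrm F_\theta)$ hold for some $\theta\in[0,d-1]$. Then $u_0^L$ converges, almost surely and in $L^2(\mu)$, to a random variable $\bar u\in[0,\xi]$. If $n$ is the largest power of two not exceeding $L^{1/(d+3)}$ and $\ell=L/n$, then for every fixed $K$,
\begin{equation}\label{eq:density}
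\avg_{|j|\le Kn}\E\,(u_j^\ell-\bar u)^2\lesssim L^{-\theta-\kappa}.
\end{equation}
\end{theorem}

The second ingredient returns this gain to the microscopic level.

\begin{theorem}[Improvement of the Dirichlet Form]\label{thm:improve}
Every stationary and dilute measure satisfies $(\mathrm F_0)$. If moreover $\bar u$ is almost surely constant, then $(\mathrm F_\theta)$ implies $(\mathrm F_{\theta+\kappa})$ for every $\theta\in[0,d-1]$.
\end{theorem}

After conditioning on $\bar u$, finitely many iterations give $I_L(L)\to0$, which leads to Theorem \ref{thm:main}.

\subsection{A Sketch Proof of Theorem \ref{thm:main}}

For the iteration to continue, each error has to be smaller than the quantity being improved, however small that quantity has already become. We therefore need estimates which are linear in the Dirichlet form, with additive errors no larger than the equilibrium fluctuations.

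\step{1. Local equilibrium} Let $s_j$ be the stress tensor averaged over a block of side $\ell$, and let $P$ be the pressure as a function of the density. By moving a single particle, we prove that
\begin{equation}\label{eq:intro}
\avg_{|j|\le L/\ell}\E\big(|s_j-P(u_j^\ell)\mathrm{Id}|^2+|\nabla u_j^\ell|^2\big)\lesssim \ell^2L^{-d}I_L(KL)+\ell^{-d}.
\end{equation}

\step{2. Regularity across scales} By \eqref{eq:intro}, the block densities follow a discretisation of $\partial_tu=\Delta P(u)$, with a relative error of order $\ell/L$. Exact solutions are H\"older continuous, so the oscillation is smaller on a smaller ball. A telescoping sum over all larger scales gives Theorem \ref{thm:density}.

\step{3. Caccioppoli inequality} The dissipation in a ball equals the flux of free energy through its boundary. We bound this flux by comparing the conditional intensities of $\mu$ and $\nu_z$ near the boundary. Their difference is controlled by \eqref{eq:density} and the right-hand side of \eqref{eq:intro}, both of which are smaller than $L^{-\theta}$ by a power of $L$. This gives Theorem \ref{thm:improve}.

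\subsection{Organisation of the Paper}

Section \ref{sec:prelim} introduces the Gibbs measures and the Dirichlet form. The three steps above are carried out in Sections \ref{sec:local}, \ref{sec:scales} and \ref{sec:cacc}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:end}. Two equilibrium lemmas are proved in Appendix \ref{app}.

\subsection{Literature Review and Discussion}

\subsubsection{Stationary States}
Lang \cite{La} constructed \eqref{eq:sde} in equilibrium and identified the reversible measures with the canonical Gibbs measures. Fritz \cite{F87} constructed the non-equilibrium process for $d\le4$. The closest result to ours is due to Fritz, Roelly and Zessin \cite{FRZ}: for $d\le4$ and smooth superstable potentials of finite range, a stationary measure of that process is canonical Gibbs if it is translation invariant and has finite specific entropy. They remark that the problem does not seem to be solvable at the level of the stationary Kolmogorov equation. Theorem \ref{thm:main} works at that level, in every dimension, and with neither of their two hypotheses. To our knowledge, it is the first such result for \eqref{eq:sde} in $d\ge3$ without translation invariance.

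For spin flip dynamics, strong mixing gives exponential ergodicity \cite{SZ}, and so settles the corresponding question. This route is not available here, since the particle number is conserved and relaxation is diffusive.

\subsubsection{Methods}
Averaging a local entropy balance over the position of the boundary is the idea of Holley and Stroock \cite{HS}. Our cutoff, which averages over the radius of the observed region, is of the kind used by Giunti, Gu and Mourrat \cite{GGM} in their $L^2$ Caccioppoli inequality on configuration space. Kleiner \cite{Kl} combined a Caccioppoli inequality with a Poincar\'e inequality on smaller blocks. Borrowing regularity from an effective equation goes back to Avellaneda and Lin \cite{AL}, and to Armstrong and Smart \cite{AS} in random media.

The bound \eqref{eq:intro} is a quantitative form of the block estimates of \cite{GPV}. For a zero-range process, Gess and Heydecker \cite[Lemma 3.7]{GH} bound differences of coarse-grained jump rates by the Dirichlet form and a fluctuation term which decays with the block size, and apply this along a chain of scales. Our estimate \eqref{eq:twoblock} is a continuum counterpart. The empirical activity in it is Widom's insertion estimator \cite{Wi}. We pass from conditional intensities to laws by Stein's method, as in \cite{SS}.

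\subsubsection{The Hypotheses}
Unlike \cite{FRZ}, we do not treat attractive potentials or densities beyond $\rho_*$. Conditions \eqref{D1} and \eqref{D2} are assumptions on $\mu$, which we do not derive from stationarity. The first ensures that moving a particle through the others costs at most a factor $L^{o(1)}$. The second keeps mesoscopic blocks in the mixing phase.

\section{Preliminaries}\label{sec:prelim}

\subsection{Test Functions and Stress}

The class $\cT$ of smooth local functions consists of those $F$ which depend only on the points in some ball, and for which $(x_1,\dots,x_n)\mapsto F(\sum\delta_{x_i})$ is $C^2$ on $(\R^d)^n$, with derivatives of order $0,1,2$ bounded by a polynomial in $n$. The stress is the matrix of measures
\[
\langle f,S^{ab}\rangle:=\delta_{ab}\langle f,\omega\rangle-\frac12\sum_{x,y\in\omega}\partial_aV(x-y)(x-y)_b\int_0^1f(y+t(x-y))\,dt.
\]
Since $\nabla V$ is odd,
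\begin{equation}\label{eq:stress}
\sum_b\langle\partial_bf,S^{ab}\rangle=\sum_{x\in\omega}\big(\partial_af(x)-f(x)\partial_aU(x,\omega)\big),\qquad
\cL\langle f,\omega\rangle=\sum_{a,b}\langle\partial_a\partial_bf,S^{ab}\rangle.
\end{equation}

\subsection{Gibbs Measures}

For a bounded Borel set $\Lambda$, let $\gamma^z_\Lambda$ be the kernel which resamples the points in $\Lambda$ from the grand canonical Gibbs distribution of activity $z$, given the points outside. Since $V\ge0$, the resampled points are dominated by a Poisson process of intensity $z$ \cite{GK}. A measure $\nu$ is Gibbs if and only if \cite{NZ}, for all $G\ge0$,
\begin{equation}\label{eq:gnz}
\int\sum_{x\in\omega}G(x,\omega-\delta_x)\,d\nu=z\iint e^{-U(x,\omega)}G(x,\omega)\,dx\,d\nu.
\end{equation}
We define $z_*$ as the supremum of those $z_0$ for which there are $C,c>0$ such that
\begin{equation}\label{eq:ssm}
\big\|\gamma_\Lambda^z(\omega,\cdot)-\gamma^z_\Lambda(\omega',\cdot)\big\|_{\mathrm{TV}(D)}\le C|D|e^{-cs}
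\end{equation}
whenever $z\le z_0$, $D\subset\Lambda$, and $\omega,\omega'$ agree within distance $s$ of $D$. The norm is the total variation distance between the marginals on $D$. By \eqref{eq:gnz}, $\rho(z)=z\nu_z(e^{-U(0,\cdot)})$. The union bound and Jensen's inequality therefore give
\begin{equation}\label{eq:rho}
z\max\big(1-C_V\rho(z),\,e^{-\rho(z)\int V}\big)\le\rho(z)\le z.
\end{equation}

Given $\xi$ from \eqref{D2}, fix $\xi_1$ and $z_-<z_0<z_*$ with $\xi<\xi_1<\rho(z_-)$. Put $w_0:=\exp(-2\xi_1\int V)$ and $z_1:=\max(z_0,\xi_1/w_0)$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:thermo}
On $[0,z_0]$, the map $z\mapsto\nu_z(g)$ is Lipschitz, uniformly over functions $|g|\le1$ of the points in a fixed ball. Moreover, $\rho$ is $C^1$ with $c\le\rho'\le C$, and
\[
\nu_z\langle f,S^{ab}\rangle=\delta_{ab}\,p(z)\int f,\qquad p(z):=\int_0^z\rho(t)\,\frac{dt}t.
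\]
\end{lemma}

We may therefore extend $P:=p\circ\rho^{-1}$ from $[0,\rho(z_0)]$ to $\R$ so that $c\le P'\le C$.

\begin{lemma}\label{lem:stein}
Let $\Lambda$ meet at most $M$ unit lattice cubes, let $|g|\le1$, and let $z\le z_1$. There is a function $G$, measurable also in $z$, such that
\[
(g-\gamma_\Lambda^zg)(\omega)=\sum_{y\in\omega\cap\Lambda}G(y,\omega-\delta_y)-z\int_\Lambda e^{-U(y,\omega)}G(y,\omega)\,dy,\qquad |G|\le C_M(1+\omega(\Lambda)).
\]
It depends only on the points on which $g$ depends and those within distance $1$ of $\Lambda$. If $z\le z_0$, one may take $C_M=CM^2$.
\end{lemma}

\subsection{Regularisation and Dirichlet Form}

From now on $\mu$ is stationary and dilute, and $\omega$ has law $\mu$. Let $\e:=L^{-2d-5}$, and let $k_\e=\e^{-d}k(\cdot/\e)$ for a smooth probability density $k$ supported in $B_1$. Independently for each point of $\omega$, \emph{hide} it with probability $\e$, and otherwise displace it by a vector with density $k_\e$. Then add an independent Poisson process of intensity $\e$. We call the result $\eta$, and define
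\[
\lambda(x):=\e+\frac{1-\e}\e\sum_{y\text{ hidden}}k_\e(x-y),\qquad J(x):=\nabla\lambda(x)+\lambda(x)\nabla U(x,\eta).
\]
Then
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\eta}G(x,\eta-\delta_x)=\E\int\lambda(x)G(x,\eta)\,dx.
\end{equation}
Indeed, the added points account for the term $\e$, by Mecke's formula. A point $y\in\omega$ contributes $(1-\e)\int k_\e(x-y)G(x,\eta^y)dx$, where $\eta^y$ is built without $y$. Finally, $\eta=\eta^y$ on the independent event, of probability $\e$, that $y$ is hidden.

Let $\cF_r:=\sigma(\eta|_{B_r})$, $\lambda_r:=\E[\lambda|\cF_r]$ and $J_r:=\E[J|\cF_r]$. The Dirichlet form is
\begin{equation}\label{eq:I}
I_L(r):=\E\int_{B_r}\frac{|J_r(x)|^2}{\lambda_r(x)}\,dx.
\end{equation}
By Jensen's inequality, $\E[|J_r(x)|^2/\lambda_r(x)]$ is nondecreasing in $r$ for each $x$. Since $\lambda\ge\e$, we have $I_L(KL)\lesssim L^{C}$, with an exponent $C$ depending only on $d$.

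\smallskip\noindent\emph{The good event.} Each estimate takes place in a ball $B_{KL}$ with $K$ fixed. By \eqref{D1}, the largest number of points of $\omega$ or $\eta$ in a unit ball there has all its exponential moments $\lesssim1$. By \eqref{D1}, a diagonal argument and \eqref{D2}, there is $n_L=o(\log L)$ such that the event
\[
\cG:=\big\{\eta(B)\le n_L\text{ for all unit balls }B\subset B_{KL},\quad \eta(Q)\le\xi_1|Q|\text{ for all cubes }Q\subset B_{KL}\text{ of side}\ge L^{2/3}\big\}
\]
has probability $1-O(L^{-\infty})$. All random variables below have moments bounded by powers of $L$. We may thus insert or remove the indicator of such an event in expectations.

\begin{lemma}[Approximate Stationarity]\label{lem:stat}
Let $F$ depend only on the points in $B_{KL}$, be Lipschitz on each $(\R^d)^n$, and be bounded by a polynomial in $n$. For large $L$, whenever the right-hand side is finite,
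\[
\Big|\E\int J(x)\cdot\nabla_xF(\eta+\delta_x)\,dx\Big|\le L^{-2}\Big(\E\int\lambda(x)|\nabla_xF(\eta+\delta_x)|^2dx\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
First let $F\in\cT$. Then $\bar F(\omega):=\E[F(\eta)|\omega]$ belongs to $\cT$. Its derivatives at $y\in\omega$ are the conditional means of the derivatives of $F$ at the image of $y$, read as zero if $y$ is hidden. The added points contribute nothing to $\E\sum_x\Delta_xF(\eta)$, because $\int\Delta_xF(\eta+\delta_x)dx=0$. Hence $\E\cL\bar F(\omega)=0$ becomes
\[
\E\cL F(\eta)=\E\sum_{x\in\eta}r_x\cdot\nabla_xF(\eta),
\]
where $r_x=\nabla U(y,\omega)-\nabla U(x,\eta)$ if $x$ is the image of $y$, and $r_x=-\nabla U(x,\eta)$ if $x$ was added. As $\nabla V$ is bounded and Lipschitz, $\E\sum_{x\in\eta\cap B_{2KL}}|r_x|^2\lesssim\e L^d$. By \eqref{eq:mecke} and integration by parts, $\E\cL F(\eta)=-\E\int J\cdot\nabla_xF(\eta+\delta_x)dx$. The claim now follows from Cauchy--Schwarz.

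For general $F$, multiply by $h(\langle\chi,\eta\rangle/M)$, where $h,\chi\ge0$ are smooth cutoffs equal to one near $0$ and on $B_{KL}$ respectively. Then mollify in every particle, which gives a function in $\cT$. The mollification is removed by bounded convergence, since $\eta$ has absolutely continuous local laws. Finally, let $M\to\infty$ by dominated convergence.
\end{proof}

\section{Local Equilibrium via the Dirichlet Form}\label{sec:local}

Let $\ell\in[L^{2/3},L]$ be an integer, and consider indices $|j|\le K'L/\ell$ with $K'$ fixed. Let $Q_j\subset Q_j^*$ be the cubes centred at $\ell j$ with sides $20\ell$ and $50d\ell$. Choose a cube $Q_j'\subset Q_j^*$ of side $\ell$ which lies further from the origin:
\begin{equation}\label{eq:outward}
\inf_{y\in Q_j'}|y|\ge\sup_{x\in Q_j}|x|+\ell.
\end{equation}
We take $K$ so large that all these cubes lie in $B_{KL/2}$, and set
\[
\fe_j:=\ell^{2-d}\,\E\int_{Q_j^*}\frac{|J_{KL}|^2}{\lambda_{KL}}\,dx+\ell^{-d}.
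\]
The cubes have bounded overlap, so $(\mathrm F_\theta)$ implies
\begin{equation}\label{eq:avge}
\avg_j\fe_j\lesssim(\ell/L)^2L^{-\theta}+\ell^{-d}.
\end{equation}
All estimates in this section are uniform in $j$.

\subsection{The Empirical Activity}

For a cube $Q\subset Q_j^*$ of side at least $\ell$, define
\[
W_Q(\eta):=\fint_Qe^{-U(x,\eta)}dx,\qquad \zeta_Q(\eta):=\frac{\min(\eta(Q)/|Q|,\xi_1)}{\max(W_Q(\eta),w_0)},\qquad \zeta_j:=\zeta_{Q_j}.
\]
Then $\zeta_Q\le z_1$, and adding one point changes $\zeta_Q$ by at most $C\ell^{-d}$. On $\cG$ both truncations are inactive, the second by Jensen's inequality. Call an $\cF_{KL}$-measurable function $\Phi(\eta)$ \emph{$Q$-admissible} if $|\Phi|\lesssim1$ and adding a point in $Q$ changes it by $\lesssim\ell^{-d}$, uniformly over configurations. The next lemma is an approximate form of \eqref{eq:gnz}.

\begin{lemma}\label{lem:gnz}
Let $\phi(x,\cdot)$ be $Q$-admissible, uniformly in $x\in Q_j^*$. Then
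\begin{equation}\label{eq:agnz}
\Big|\E\fint_{Q_j^*}\phi(x,\eta)\big(\lambda(x)-\zeta_Qe^{-U(x,\eta)}\big)dx\Big|\lesssim\fe_j+\fe_j^{1/2}\Big(\E\fint_{Q_j^*}\phi^2\Big)^{1/2}.
\end{equation}
Moreover, any two cubes $Q,\widetilde Q\subset Q_j^*$ of side at least $\ell$ satisfy
\begin{equation}\label{eq:twoblock}
\E(\zeta_Q-\zeta_{\widetilde Q})^2\lesssim\fe_j.
\end{equation}
\end{lemma}

\begin{proof}
Unmarked averages are over $Q_j^*$, and we work on $\cG$. In \eqref{eq:agnz} we may replace $\lambda$ by $\lambda_{KL}$. Put
\[
\alpha(x):=e^{U(x,\eta)}\lambda_{KL}(x),\qquad A:=\fint\sqrt\alpha,\qquad Y:=\fint(\sqrt\alpha-A)^2,\qquad \bar\lambda:=\fint_Q\lambda_{KL}.
\]
We have $\nabla\alpha=e^UJ_{KL}$ and $e^U\le L^{o(1)}$, so the Poincar\'e inequality gives $\E Y\lesssim\fe_j$. From $|\alpha-A^2|\le(\sqrt\alpha-A)^2+2A|\sqrt\alpha-A|$ and $W_Q\ge w_0$, we obtain
\begin{equation}\label{eq:A}
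|\bar\lambda/W_Q-A^2|\le C(Y+A\sqrt Y),\qquad A^2\le C(\bar\lambda+Y).
\end{equation}
For admissible $\Psi$, formula \eqref{eq:mecke} gives
\begin{equation}\label{eq:count}
\big|\E[\Psi\bar\lambda]-\E[\Psi\,\eta(Q)/|Q|]\big|\lesssim\ell^{-d}.
\end{equation}
The functions $\Phi:=\fint\phi e^{-U}$, $\Phi/\max(W_Q,w_0)$ and $\fint\phi^2$ are all admissible. We decompose
\[
\fint\phi\,(\lambda_{KL}-\zeta_Qe^{-U})=\fint\phi e^{-U}(\alpha-A^2)+\Phi\Big(A^2-\frac{\bar\lambda}{W_Q}\Big)+\Phi\Big(\frac{\bar\lambda}{W_Q}-\zeta_Q\Big).
\]
By \eqref{eq:count}, the expectation of the last term has modulus $\lesssim\ell^{-d}$. The other two terms are $\lesssim Y+A\sqrt Y(\fint\phi^2)^{1/2}$ in modulus. By \eqref{eq:A} and \eqref{eq:count}, $\E[A^2\fint\phi^2]\lesssim\E\fint\phi^2+\fe_j$, and Cauchy--Schwarz gives \eqref{eq:agnz}.

For \eqref{eq:twoblock}, take $\phi=1_{\widetilde Q}(x)(\zeta_{\widetilde Q}-\zeta_Q)/\max(W_{\widetilde Q},w_0)$ and use \eqref{eq:count} on $\widetilde Q$. We find that $T:=\E(\zeta_{\widetilde Q}-\zeta_Q)^2$ satisfies $T\lesssim\fe_j+(\fe_jT)^{1/2}$, so $T\lesssim\fe_j$.
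\end{proof}

\subsection{One-Block Estimate}

Let $\pi\le C\ell^{-d}$ be a probability density on $Q_j$, and write $\E_\pi:=\E\int\pi(x)\,dx$.

\begin{lemma}\label{lem:dlr}
For $x\in Q_j$, let $\Lambda_x\subset B(x,\log^2L)$, and let $|g_x|\le1$ depend only on the points in this ball. Let $\psi_x\in[-2,2]$ and $z_x\in[0,z_1]$ be functions of the points in $B_{KL}\setminus(\Lambda_x\cup Q_j')$. Assume either that $z_x\le z_0$, or that the sets $\Lambda_x$ have bounded diameter. Then
\[
\big|\E_\pi\,\psi_x\,(g_x-\gamma_{\Lambda_x}^{z_x}g_x)(\eta)\big|\lesssim\fe_j+(\E_\pi\psi_x^2)^{1/2}\big(\fe_j+\E_\pi(z_x-\zeta_j)^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:stein} with the points outside $\Lambda_x$ frozen. By \eqref{eq:mecke}, the expectation equals
\[
\E_\pi\int_{\Lambda_x}\psi_xG_x(y,\eta)\big(\lambda(y)-z_xe^{-U(y,\eta)}\big)dy.
\]
On $\cG$ the function $G_x$ is bounded by a power of $\log L$, and we truncate it at that level. By Cauchy--Schwarz and \eqref{eq:twoblock}, replacing $z_x$ by $\zeta_{Q_j'}$ in the last factor produces an error of the stated size. What remains is the left-hand side of \eqref{eq:agnz}, with $Q=Q_j'$ and
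\[
\phi(y,\eta)=|Q_j^*|\int\pi(x)1_{\Lambda_x}(y)\,\psi_xG_x(y,\eta)\,dx.
\]
This function does not depend on the points in $Q_j'$. It satisfies $|\phi|\lesssim1$ and $\fint\phi^2\lesssim\int\pi\psi_x^2$, so Lemma \ref{lem:gnz} applies.
\end{proof}

\begin{proposition}\label{prop:oneblock}
Let $g$ be a function of the points in a fixed ball, bounded by a polynomial in their number, and let $g_x$ be its translate by $x$. With $\bar\zeta_j:=\min(\zeta_j,z_0)$,
\[
\E(\zeta_j-\bar\zeta_j)^2\lesssim\fe_j,\qquad \E\Big(\int\pi(x)g_x(\eta)\,dx-\nu_{\bar\zeta_j}(g)\Big)^2\lesssim\fe_j.
\]
\end{proposition}

\begin{proof}
\step{1. Excluding large activities} Recall that $\rho(z_-)>\xi_1$. By \eqref{eq:ssm} and Poisson domination, there are $c>0$ and a fixed cube $D$ in which the mean density under $\gamma_D^{z_-}$ exceeds $\xi_1+2c$, for every boundary condition. This mean increases with the activity. Hence, for a large constant $M$, the function $f:=\min(\omega(D)/|D|,M)$ satisfies $\gamma_D^zf\ge\xi_1+c$ for all $z\in[z_-,z_1]$.

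Let $h:\R\to[0,1]$ be Lipschitz, equal to $0$ below $z_-$ and to $1$ above $z_0$. Apply Lemma \ref{lem:dlr} to $f_x/M$, with $\pi$ uniform and
\[
\Lambda_x=x+D,\qquad z_x=\zeta_j(\eta|_{\Lambda_x^c}),\qquad\psi_x=h(z_x).
\]
On $\cG$ we have $|z_x-\zeta_j|\lesssim\ell^{-d}$ and $\int\pi f_x\le\xi_1+c/2$. Therefore
\[
\tfrac c2\,\E h(\zeta_j)\lesssim\fe_j+\big(\fe_j\,\E h(\zeta_j)\big)^{1/2}.
\]
This proves the first bound, because $(\zeta_j-\bar\zeta_j)^2\le z_1^2h(\zeta_j)$.

\step{2. Replacement} Truncating $g$ at a large power of $\log L$ changes nothing on $\cG$, and changes $\nu_z(g)$ by $O(L^{-\infty})$. After normalising, we may assume $|g|\le1$. Let $Z(\eta):=\int\pi g_x-\nu_{\bar\zeta_j}(g)$, and choose
\[
\Lambda_x=B(x,\log^2L),\qquad z_x=\bar\zeta_j(\eta|_{\Lambda_x^c}),\qquad \psi_x=Z(\eta|_{\Lambda_x^c}).
\]
By Lemma \ref{lem:thermo} and \eqref{eq:ssm}, each of $|z_x-\bar\zeta_j|$, $|\psi_x-Z|$ and $|\gamma^{z_x}_{\Lambda_x}g_x-\nu_{\bar\zeta_j}(g)|$ is $\lesssim\ell^{-d}$ on $\cG$. Lemma \ref{lem:dlr} and Step 1 now give
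\[
\E Z^2=\E_\pi\big[Z\,(g_x-\nu_{\bar\zeta_j}(g))\big]\lesssim\fe_j+(\fe_j\,\E Z^2)^{1/2}.\qedhere
\]
\end{proof}

\section{Regularity Across Scales}\label{sec:scales}

\subsection{The Equation for the Block Densities}

We use three elementary properties of the splines.
\begin{enumerate}
\item[(a)] $\sum_j\varphi_{\ell,j}=\ell^{-d}$.
\item[(b)] For an integer $n$, $\varphi_{n\ell,0}$ is a convex combination of the $\varphi_{\ell,j}$, $|j|\le4n$, with weights at most $n^{-d}$.
\item[(c)] $\partial_a\partial_b\varphi_{\ell,j}=\ell^{-2}\nabla_a^+\nabla_b^-\varphi^{ab}_{\ell,j}$. Here $\nabla^\pm$ are the forward and backward differences in $j$, and $\varphi^{ab}$ is a tensor product of translates of $\beta_2,\beta_3,\beta_4$, rescaled in the same way as $\varphi$.
\end{enumerate}
Property (b) follows by splitting $[0,n\ell)$ into $n$ equal intervals, and (c) follows from $\beta_m'=\beta_{m-1}-\beta_{m-1}(\cdot-1)$. Write $u_j=u_j^\ell$, and put $s_j^{ab}:=\langle\varphi^{ab}_{\ell,j},S^{ab}\rangle$ and $e_j^{ab}:=s_j^{ab}-\delta_{ab}P(u_j)$. By \eqref{eq:stress} and (c), we have the exact identity
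\begin{equation}\label{eq:discrete}
\ell^2\cL u_j=(\Delta P(u))_j+\sum_{a,b}\nabla_a^+\nabla_b^-e^{ab}_j,
\end{equation}
where $\Delta$ is the lattice Laplacian.

As $\ell$ is an integer, each of $\varphi_{\ell,j}$ and $\varphi^{ab}_{\ell,j}$ has the form $\pi*1_{[0,1)^d}$, with $\pi$ as in Section \ref{sec:local}. We may thus apply Proposition \ref{prop:oneblock} to $g=\omega([0,1)^d)$ and to $g=S^{ab}([0,1)^d)$. Evaluating $u_j$ and $s_j$ at $\omega$ rather than $\eta$ makes a mean square difference $\lesssim\e L^d\le\ell^{-d}$. Using Lemma \ref{lem:thermo}, we obtain
\begin{equation}\label{eq:ue}
\E(u_j-\rho(\bar\zeta_j))^2+\E|e_j|^2\lesssim\fe_j.
\end{equation}
Together with \eqref{eq:twoblock}, this shows that $\E(u_i-u_j)^2\lesssim\fe_i+\fe_j$ for neighbours $i\sim j$, and proves \eqref{eq:intro}.

\subsection{Comparison with the Deterministic Equation}

We will use two known results. The first is the superposition principle \cite[Theorem 2.5]{Tr}. Suppose that a probability measure on a Euclidean space annihilates $b\cdot\nabla f+\Gamma:\nabla^2f$ for all $f\in C^2_c$, where $b$ and $\Gamma\ge0$ are Borel and integrable. Then the martingale problem for this operator has a solution, on any finite time interval, all of whose one-time marginals equal that measure.

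The second is the discrete De Giorgi--Nash estimate; see \cite[Appendix B]{GOS} and \cite[Section 2]{ACS}. Suppose that $\partial_tv_j=\sum_{i\sim j}a_{ij}(t)(v_i-v_j)$ for $|j|\le2m$ and $0<t<m^2$, with symmetric coefficients $c\le a_{ij}\le C$. Let $\mathcal C_r:=\{|j|\le r\}\times(m^2-r^2,m^2)$. There is $\sigma=\sigma(d,c,C)\in(0,1)$ such that, for $1\le r\le m/2$,
\begin{equation}\label{eq:nash}
\big(\operatorname{osc}_{\mathcal C_r}v\big)^2\le C\Big(\frac rm\Big)^{2\sigma}\inf_{k\in\R}\fint_{\mathcal C_m}(v-k)^2\le C\Big(\frac rm\Big)^{2\sigma}m^2\fint_0^{m^2}\avg_{|j|\le2m}|\nabla v_j|^2\,dt.
\end{equation}
The last step is the parabolic Poincar\'e inequality. It follows from the spatial one, together with the equation tested against a cutoff.

\begin{lemma}[One Step of the Scheme]\label{lem:step}
Let $1\le r\le m/2$ and $\ell m\le L^2$, and set $\mathfrak E:=\avg_{|j|\le3m}\E(|e_j|^2+|\nabla u_j|^2)+\ell^{-d}$. Then
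\[
\avg_{|i|,|j|\le r}\E(u_i-u_j)^2\lesssim\Big(m^2\Big(\frac rm\Big)^{2\sigma}+\Big(\frac mr\Big)^{d+2}\Big)\mathfrak E.
\]
\end{lemma}

\begin{proof}
\step{1. A finite-dimensional process} Let $\mathbb T:=\{|j|\le3m\}$ and $u=(u_j)_{j\in\mathbb T}$. Stationarity, applied to functions of $u$, shows that the superposition principle applies to the law of $u$, with
\[
b_j=\ell^2\,\E[\cL u_j|u],\qquad\Gamma_{ij}=\ell^2\,\E[\langle\nabla\varphi_{\ell,i}\cdot\nabla\varphi_{\ell,j},\omega\rangle|u].
\]
We obtain a process $du=b(u)dt+dM$ on $[0,m^2]$, with $d\langle M_i,M_j\rangle=2\Gamma_{ij}(u)dt$, which has the original law at each time. In the interior of $\mathbb T$, the drift is given by \eqref{eq:discrete} with $\bar e:=\E[e|u]$ in place of $e$.

\step{2. Removing the errors} Let $\chi:\mathbb Z^d\to[0,1]$ be supported in $\mathbb T$, equal to $1$ for $|j|\le2m$, and $m^{-1}$-Lipschitz. Regard $\mathbb T$ as a torus, and solve
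\[
dw=\Big(\Delta P(u)-\Delta P(u-w)+\sum_{a,b}\nabla_a^+\nabla_b^-\bar e^{ab}\Big)dt+\chi\,dM,\qquad w(0)=0.
\]
The drift is Lipschitz in $w$, so there is a unique solution. The function $v:=u-w$ satisfies $\partial_tv=\Delta P(v)$ for $|j|\le2m$, which is an equation of the form required for \eqref{eq:nash}.

Let $\mathcal R:=(m^{-2}-\Delta)^{-1}$ and $\|w\|_{-1}^2:=\langle w,\mathcal Rw\rangle$, and let $\|\cdot\|$ be the norm of $\ell^2(\mathbb T)$. By the Fourier transform,
\[
\mathcal R\Delta=m^{-2}\mathcal R-1,\qquad\|\mathcal Rw\|\le m\|w\|_{-1},\qquad\|\nabla_a^-\nabla_b^+\mathcal Rw\|\le\|w\|.
\]
Since $c\le P'\le C$, It\^o's formula and Young's inequality give
\begin{equation}\label{eq:hminus}
\frac d{dt}\E\|w\|_{-1}^2+c\,\E\|w\|^2\le Cm^{-2}\,\E\|w\|_{-1}^2+C\,\E\|e\|^2+2\,\E\sum_{x\in\omega}\sum_a\|\chi h^{x,a}\|_{-1}^2,
\end{equation}
where $h^{x,a}_j:=\ell\,\partial_a\varphi_{\ell,j}(x)$. This vector has size $O(\ell^{-d})$ and support of bounded diameter, and it sums to zero by (a). Hence $\chi h^{x,a}$ is a sum of boundedly many dipoles of strength $O(\ell^{-d})$ and one point mass of size $O(\ell^{-d}/m)$. It follows that $\|\chi h^{x,a}\|^2_{-1}\le C\ell^{-2d}$. Only points with $|x|\le C\ell m$ contribute, so the last term of \eqref{eq:hminus} is $\lesssim m^d\ell^{-d}$. By Gr\"onwall's lemma,
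\begin{equation}\label{eq:w}
\fint_0^{m^2}\avg_{j\in\mathbb T}\E w_j^2\,dt\lesssim\mathfrak E.
\end{equation}

\step{3. Conclusion} Lattice gradients are bounded operators, so \eqref{eq:w} shows that the space-time mean of $\E|\nabla v|^2$ in \eqref{eq:nash} is $\lesssim\mathfrak E$. It also shows that $\E\fint_{\mathcal C_r}w^2\lesssim(m/r)^{d+2}\mathfrak E$. The claim follows from \eqref{eq:nash}, because the law of $u=v+w$ does not depend on time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $q$ be the largest power of two not exceeding $n^{1/(d+2)}$, and set $R:=qL$ and $m:=R/\ell=qn$. Since $\ell\ge L^{3/4}\ge R^{2/3}$, we may use Section \ref{sec:local} and \eqref{eq:ue} with $R$ in place of $L$. By \eqref{eq:avge},
\[
\mathfrak E\lesssim m^{-2}R^{-\theta}+\ell^{-d}\lesssim m^{-2}L^{-\theta},
\]
where we used $m^2L^\theta\ell^{-d}\le q^2n^{d+2}/L\le1$. Lemma \ref{lem:step} with $r=Kn$ yields
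\[
\avg_{|i|,|j|\le Kn}\E(u^\ell_i-u^\ell_j)^2\lesssim(q^{-2\sigma}+n^{-1})L^{-\theta}\lesssim L^{-\theta-\kappa},\qquad\kappa:=\frac{2\sigma}{(d+2)(d+3)}.
\]
By (b), taking $K\ge8$, we deduce that
\[
\avg_{|j|\le Kn}\E(u_j^\ell-u_0^L)^2+\E(u_0^{2L}-u_0^L)^2\lesssim L^{-\theta-\kappa}.
\]
Summing the $L^2$ norms of the increments over the scales $L,2L,4L,\dots$ proves both the convergence and \eqref{eq:density}. Finally, $\bar u\le\xi$ by \eqref{D2} and the Borel--Cantelli lemma.
\end{proof}

\section{Caccioppoli Inequality}\label{sec:cacc}

\subsection{The Flux of Free Energy}

Fix $z\in(0,z_0]$. Let $\nu^r$ be the conditional law of $\nu_z$, given that the configuration in $B_r$ is $\eta|_{B_r}$. Explicitly, the exterior configuration $\omega'$ has law proportional to
\[
\exp\Big(-\sum_{y\in\eta\cap B_r}U(y,\omega')\Big)\,\nu_z\big(d\omega'\,\big|\,\omega'(B_r)=0\big).
\]
For a function $w(x,\omega)$, put
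\[
\lambda_r[w](x):=\E[\lambda(x)w(x,\eta)|\cF_r],\qquad\hat\lambda_r[w](x):=z\,\nu^r\big(e^{-U(x,\cdot)}w(x,\cdot)\big),\qquad\hat\lambda_r:=\hat\lambda_r[1].
\]
We compare the two conditional intensities, and the two conditional forces, through
\[
t_r:=\frac{\lambda_r}{\hat\lambda_r},\qquad D_r:=\frac{\lambda_r[\nabla U]}{\lambda_r}-\frac{\hat\lambda_r[\nabla U]}{\hat\lambda_r}.
\]
Note that $\nabla\log t_r=J_r/\lambda_r-D_r$, and that $D_r=0$ on $B_{r-1}$. Poisson domination and Jensen's inequality give
\begin{equation}\label{eq:hat}
ze^{-C(1+\eta(B(x,1)))}\le\hat\lambda_r(x)\le z,\qquad|\hat\lambda_r[\nabla U](x)|\le C\big(1+\eta(B(x,1))\big)\hat\lambda_r(x).
\end{equation}
Finally, define
\[
X(s):=\E\int_s^{2s}\Big(\int_{\partial B_r}\lambda_r\log^2t_r\,dS+\int_{B_r\setminus B_{r-1}}\lambda_r|D_r|^2dx\Big)dr.
\]

\begin{lemma}\label{lem:cacc}
Let $\tau\ge0$. If $X(KL)\lesssim L^\tau$ for every $K\ge1$, then $I_L(KL)\lesssim L^{\tau-2}$ for every $K$.
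\end{lemma}

\begin{proof}
Let $s=KL$, and let $f_r$ and $\hat f_r$ be the Janossy densities in $B_r$ of $\eta$ and $\nu_z$. On each $n$-particle sector they are $C^1$ in the positions and, together with their gradients, jointly continuous in the positions and $r$. With constants depending on $L$ and $K$, we have $c\,\e^n\le f_r\le C^{n+1}n!$ and $|\log\hat f_r|\le C(1+n)^2$ for $r\le2s$. By \eqref{eq:mecke} and \eqref{eq:gnz}, adding a point at $x\in B_r$ multiplies $f_r/\hat f_r$ by $t_r(x)$. Therefore
\[
F(\eta):=\frac1s\int_s^{2s}\log\frac{f_r}{\hat f_r}(\eta|_{B_r})\,dr\qquad\text{satisfies}\qquad F(\eta+\delta_x)=F(\eta)+\frac1s\int_s^{2s}1_{|x|<r}\log t_r(x)\,dr.
\]
Thus $F$ is Lipschitz on each sector and, almost everywhere,
\[
\nabla_xF(\eta+\delta_x)=\frac1s\int_s^{2s}1_{|x|<r}\Big(\frac{J_r}{\lambda_r}-D_r\Big)(x)\,dr-\frac1s\,1_{s<|x|<2s}\,\frac x{|x|}\log t_{|x|}(x).
\]
In particular, $\E\int\lambda|\nabla_xF|^2\le C(I_L(2s)+X(s))$. We apply Lemma \ref{lem:stat}, and condition on $\cF_r$ under the integral in $r$:
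\[
\frac1s\int_s^{2s}I_L(r)\,dr\le\frac1s\,\E\int_s^{2s}\Big(\int_{B_r\setminus B_{r-1}}|J_r||D_r|\,dx+\int_{\partial B_r}|J_r||\log t_r|\,dS\Big)dr+\frac C{L^2}\big(I_L(2s)+X(s)\big)^{1/2}.
\]
Each $x$ lies in $B_r\setminus B_{r-1}$ for a set of radii of measure at most one. By Cauchy--Schwarz and the monotonicity noted after \eqref{eq:I},
\[
I_L(s)\le CL^{-1}(1+X(s))^{1/2}I_L(2s)^{1/2}+CL^{-2}(1+X(s)).
\]
The exponents $i_k:=\limsup_L\log I_L(2^kL)/\log L$ therefore satisfy $i_k\le\max(\tau-2,\frac12(\tau-2+i_{k+1}))$. They are bounded above uniformly in $k$, so iteration gives $i_k\le\tau-2$.
\end{proof}

\begin{lemma}\label{lem:X}
For every $K\ge1$, with $\ell$ as in Section \ref{sec:local},
\begin{align}
X(KL)&\lesssim1+\E\,\omega(B_{3KL}),\label{eq:X1}\\
X(KL)&\lesssim L^d\avg_{|j|\le2KL/\ell}\big(\fe_j+\E(\zeta_j-z)^2\big).\label{eq:X2}
\end{align}
\end{lemma}

\begin{proof}
For each $x$ and $r$, we may work on the event $\cG\cap\{\lambda_r(x)\le\e^{-d-2}\}$, which has probability $1-O(L^{-\infty})$. There $L^{-o(1)}\le\hat\lambda_r\le z$ and $|\log t_r|\le C\log L$, by \eqref{eq:hat}. Since $|\lambda_r[\nabla U]|^2\le\lambda_r\,\lambda_r[|\nabla U|^2]$, we find $X(KL)\lesssim\E\int_{B_{2KL}}\lambda=\E\,\eta(B_{2KL})$. This proves \eqref{eq:X1}.

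For \eqref{eq:X2}, substitute $r=|x|+h$ in the definition of $X$, where $h=0$ in the surface term. It suffices to show, uniformly in $h\in[0,1]$, that
\begin{equation}\label{eq:Xlocal}
\E\fint_{Q_j}\lambda_r\big(\log^2t_r+|D_r|^2\big)dx\lesssim\fe_j+\E(\zeta_j-z)^2=:\fe_j'.
\end{equation}

\step{1. Comparison of intensities} Let $|w(x,\cdot)|\le1$ depend only on the points in $B(x,1)$. Put $d^w:=\lambda_r[w]-\hat\lambda_r[w]$ and $\Theta(t):=\min(|t|,t^2)$. Let $\psi_x$ be $d^w(x)$ truncated to $[-1,1]$, so that $\psi_x^2\le\psi_xd^w(x)=\Theta(d^w(x))$. With $g_x:=w(x,\cdot)e^{-U(x,\cdot)}$,
\[
T:=\E\fint_{Q_j}\Theta(d^w)=\E\fint_{Q_j}\psi_xw\,(\lambda-ze^{-U})+z\,\E\fint_{Q_j}\psi_x\big(g_x-\nu^r(g_x)\big).
\]
The function $\psi_x$ depends only on $\eta|_{B_r}$, and $B_r$ misses $Q_j'$ by \eqref{eq:outward}. Lemma \ref{lem:gnz} with $Q=Q_j'$ therefore bounds the first term, after we replace $z$ by $\zeta_{Q_j'}$ using \eqref{eq:twoblock}. For the second term, take $\Lambda_x=B(x,\log^2L)\setminus B_r$. By \eqref{eq:ssm}, $\nu^r(g_x)=\gamma^z_{\Lambda_x}g_x+O(L^{-\infty})$, so Lemma \ref{lem:dlr} applies with $z_x=z$. Altogether $T\lesssim\fe_j'+(T\fe_j')^{1/2}$, and hence $T\lesssim\fe_j'$.

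\step{2. A pointwise inequality} On the event above, we claim that
\begin{equation}\label{eq:pointwise}
\lambda_r\log^2t_r+\lambda_r\Big|\frac{\lambda_r[w]}{\lambda_r}-\frac{\hat\lambda_r[w]}{\hat\lambda_r}\Big|^2\lesssim\Theta(d^1)+\Theta(d^w).
\end{equation}
The left-hand side is always $\lesssim\lambda_r$. If $\lambda_r<\hat\lambda_r/2$ or $\lambda_r>\hat\lambda_r+1$, then $\lambda_r\lesssim\Theta(d^1)$, which suffices. Otherwise $d^1$ and $d^w$ are bounded, and the left-hand side is at most $C(|d^1|+|d^w|)^2/\hat\lambda_r$, because $t\log^2t\le(t-1)^2$. This proves \eqref{eq:pointwise}.

Now take $w=c(\log L)^{-2}\,\partial_aU(x,\omega)\,1\{\omega(B(x,1))\le\log^2L\}$. Removing the indicator changes the mean of $\lambda_r|D_r|^2$ by $O(L^{-\infty})$, by the bounds on $\cG$ and Poisson domination of $\nu^r$. Thus Step 1 and \eqref{eq:pointwise} give \eqref{eq:Xlocal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:improve}}

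By \eqref{eq:X1} with $z=z_0$, Lemma \ref{lem:cacc} applies with $\tau=d$. This is $(\mathrm F_0)$.

Now suppose that $(\mathrm F_\theta)$ holds and that $\bar u=\rho(z)$ is constant, so that $z\le z_-$. Put $\theta':=\theta+\kappa$, and take $\ell=L/n$ as in Theorem \ref{thm:density}. By \eqref{eq:ue}, Proposition \ref{prop:oneblock} and the bound $\rho'\ge c$, we have $\E(\zeta_j-z)^2\lesssim\fe_j+\E(u_j-\bar u)^2$. Since $\ell^{-d}\le n^{-3}L^{-\theta}$, estimates \eqref{eq:avge} and \eqref{eq:density} yield
\begin{equation}\label{eq:zeta}
\avg_{|j|\le Kn}\big(\fe_j+\E(\zeta_j-z)^2\big)\lesssim L^{-\theta'}.
\end{equation}
If $z>0$, then \eqref{eq:X2} and Lemma \ref{lem:cacc} give $(\mathrm F_{\theta'})$.

It remains to treat $z=0$. By \eqref{eq:X1} and Lemma \ref{lem:cacc}, it is enough to show that $\E\,\omega(B_L)\lesssim L^{d-\theta'}$. Suppose that $\E\,\omega(B_L)\lesssim L^{d-\tau}$ for some $\tau\in[0,\theta']$, as is the case for $\tau=0$. Let $y_j:=\ell^{-d}\eta(Q_j^*)$. Apply Lemma \ref{lem:gnz} with $Q=Q_j'$ and $\phi=1_{Q_j}(x)1\{\eta(B(x,2))\ge1\}$. Both $\zeta_{Q_j'}$ and $\fint\phi$ are at most $Cy_j$, so
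\[
\E\fint_{Q_j^*}\phi\lambda\lesssim\E y_j^2+\fe_j+(\fe_j\,\E y_j)^{1/2}.
\]
By (a) and \eqref{eq:density}, $\avg_j\E y_j^2\lesssim L^{-\theta'}$. We sum over $j$ and use \eqref{eq:mecke}: the mean number of points of $\eta$ in $B_{KL}$ with a neighbour within distance $2$ is $\lesssim L^{d-(\theta'+\tau)/2}$. By \eqref{D1}, the same bound holds for the mean number of interacting pairs of $\omega$ in $B_{KL}$.

Let $\chi$ be a smooth, radial, compactly supported probability density, positive on $\overline{B_1}$, and let $\chi_L:=L^{-d}\chi(\cdot/L)$. By Newton's theorem, $\chi_L-\chi_{2L}=\Delta f$ for some $f\in C_c^\infty(B_{CL})$ with $|\nabla^2f|\le CL^{-d}$. Stationarity and \eqref{eq:stress} imply
\[
|\E\langle\chi_L-\chi_{2L},\omega\rangle|\lesssim L^{-(\theta'+\tau)/2}.
\]
By \eqref{eq:density}, $\E\langle\chi_L,\omega\rangle\to0$. Summing over the scales $L,2L,\dots$ thus improves $\tau$ to $(\theta'+\tau)/2$. Under iteration $\tau$ tends to $\theta'$, which completes the proof.\qed

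\section{Classification of Stationary States}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be stationary and dilute. By $(\mathrm F_0)$ and Theorem \ref{thm:density}, the limit $\bar u$ exists.

\step{1. Conditioning on the density} Let $F\in\cT$ and $h\in C_c^\infty(\R)$. By \eqref{eq:stress},
\[
\E\big|\cL(Fh(u_0^L))-h(u_0^L)\cL F\big|\lesssim L^{-2},
\]
and so $\E[h(\bar u)\cL F]=0$. For $F$ depending on $B_r$, with derivatives of growth $n^p$, the functions $\cL F$ lie in the separable space of continuous functions on $\bigsqcup_n\overline{B}_{r+1}^{\,n}$ which are $o(n^{p+3})$. Countably many $F$ therefore suffice to test stationarity, and almost every conditional law of $\mu$ given $\bar u$ is stationary.

For every $p$, the probabilities in \eqref{D1} and \eqref{D2} remain summable over dyadic $L$ after multiplication by $L^p$. Hence almost every conditional law is also dilute, with the same $\xi$. We may thus assume that $\bar u=\rho(z)$ is constant, with $z\le z_-$, and must show that $\mu=\nu_z$.

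\step{2. Vanishing of the current} Finitely many applications of Theorem \ref{thm:improve} give $I_L(L)\lesssim L^{-1}$. Let $b\in C_c^\infty(\R^d;\R^d)$ and $G(\omega)=e^{-\langle f,\omega\rangle}$ with $0\le f\in C_c(\R^d)$, and put $v(x,\eta):=e^{U(x,\eta)}G(\eta)b(x)$. Integration by parts and \eqref{eq:mecke} give
\[
\Big|\E\sum_{x\in\eta}e^{U(x,\eta-\delta_x)}G(\eta-\delta_x)\operatorname{div}b(x)\Big|=\Big|\E\int v\cdot J\,dx\Big|\le I_L(L)^{1/2}\Big(\E\int\lambda|v|^2dx\Big)^{1/2}.
\]
The number of points of $\eta$ in a fixed ball has exponential moments bounded uniformly in $L$. Thus the last factor is bounded, by \eqref{eq:mecke}, and we may pass to the limit $\eta\to\omega$ on the left. Define a measure $\mathcal M$ by
\[
\int H\,d\mathcal M:=\E\sum_{x\in\omega}e^{U(x,\omega-\delta_x)}H(x,\omega-\delta_x).
\]
We have shown that $\int G(\omega)\operatorname{div}b(x)\,d\mathcal M=0$. Hence $\mathcal M=dx\otimes\mathcal M_0$ for a finite measure $\mathcal M_0$ on configurations.

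\step{3. The activity} By \eqref{eq:zeta}, there are cubes $Q=Q_{j(L)}$, disjoint from the support of $f$, for which $\E(\zeta_Q-z)^2\to0$. Taking $H=1_Q(x)e^{-U(x,\omega)}G(\omega)/(|Q|W_Q(\omega))$, we get
\[
\mathcal M_0(G)=\E\Big[\frac{G(\omega)}{|Q|}\sum_{x\in\omega\cap Q}\frac1{W_Q(\omega-\delta_x)}\Big]=\E[G(\omega)\zeta_Q]+o(1)\longrightarrow z\,\mu(G).
\]
Thus $\mathcal M_0=z\mu$, which is \eqref{eq:gnz}. By uniqueness, $\mu=\nu_z$.

\step{4. The converse} Each $\nu_z$ is stationary, by \eqref{eq:gnz} and integration by parts. Let $z\le z'<z_*$. Poisson domination gives \eqref{D1}, uniformly in $z$. Choose $\rho(z')<\xi'<\xi<\rho_*$. By \eqref{eq:ssm} and Poisson domination, a sufficiently large cube $D$ and a sufficiently small $t>0$ satisfy $\gamma^z_De^{t\omega(D)}\le e^{t\xi'|D|}$ for every boundary condition. Multiplying this bound over disjoint translates of $D$, and applying Markov's inequality and a union bound, gives \eqref{D2} uniformly in $z$.
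\end{proof}

\appendix
\section{Some Facts on Gibbs Measures}\label{app}

\subsection{Proof of Lemma \ref{lem:thermo}}

Let $g$ be local and polynomially bounded. With empty boundary condition,
\[
\partial_z\gamma_\Lambda^zg=\int_\Lambda\gamma^z_\Lambda\Big[e^{-U(y,\cdot)}\big(g(\cdot+\delta_y)-\gamma_\Lambda^zg\big)\Big]dy.
\]
For large $|y|$, the integrand is the covariance of two distant local functions. It is therefore $O(e^{-c|y|})$, by \eqref{eq:ssm}, Cauchy--Schwarz and Poisson domination. Letting $\Lambda\uparrow\R^d$ proves the Lipschitz bound. It also shows that $\nu_z(g)$ is $C^1$ in $z$, with
\begin{equation}\label{eq:response}
z\,\partial_z\nu_z(g)=\sum_{i\in\mathbb Z^d}\operatorname{Cov}_{\nu_z}\big(g,\omega(i+[0,1)^d)\big).
\end{equation}

The lower bound on $\rho'$ is Ginibre's inequality \cite{Gi}, whose proof is short. Let $N:=\omega(\Lambda)$ and $T:=N-z\int_\Lambda e^{-U}$. By \eqref{eq:gnz},
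\[
\nu_z(T)=0,\qquad\nu_z(NT)=\rho|\Lambda|,\qquad\nu_z(T^2)\le(1+zC_V)\rho|\Lambda|.
\]
Hence $\operatorname{Var}N\ge\rho|\Lambda|/(1+zC_V)$. By \eqref{eq:response}, $z\rho'\ge\rho/(1+zC_V)$, and \eqref{eq:rho} gives $\rho'\ge c$.

Finally, let $\Sigma^{ab}(z):=\nu_z(S^{ab}([0,1)^d))$. For $f,h\in C_c^\infty(\R^d)$, formulae \eqref{eq:stress} and \eqref{eq:gnz} and integration by parts give
\[
\sum_b\operatorname{Cov}_{\nu_z}\big(\langle h,\omega\rangle,\langle\partial_bf,S^{ab}\rangle\big)=\rho\int h\,\partial_af.
\]
Replace $h$ and $f$ by $h(\cdot/R)$ and $Rf(\cdot/R)$, divide by $R^d$, and let $R\to\infty$. By \eqref{eq:response} and the decay of covariances, the left-hand side tends to $\sum_bz\,\partial_z\Sigma^{ab}\int h\,\partial_bf$. Hence $z\,\partial_z\Sigma^{ab}=\delta_{ab}\rho$. Since $\Sigma^{ab}(0)=0$, the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:stein}}

Freeze the points outside $\Lambda$.

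\step{1. Bounded regions} Let $T_t$ be the semigroup of the process in $\Lambda$ in which points are born at rate $ze^{-U}$ and die at rate one. It is reversible for $\gamma^z_\Lambda$. Couple the process started from $\omega$ with a stationary copy, using the same birth proposals and lifetimes. Both are dominated by a process which accepts every proposal, and they agree from the first time that this process is empty. The mean of that time is at most $C_M(1+\omega(\Lambda))$. Hence $\psi:=\int_0^\infty(T_tg-\gamma_\Lambda^zg)dt$ satisfies $|\psi|\le2C_M(1+\omega(\Lambda))$. The Poisson equation for $\psi$ is the desired identity, with $G(y,\omega)=\psi(\omega+\delta_y)-\psi(\omega)$.

\step{2. The polynomial bound} Let $z\le z_0$. We use the standard block coupling; see \cite{DSVW}. For each translate $D$ of $[0,b)^d$ by an integer vector, resample $\Lambda\cap D$ at rate one. Measure the distance between two configurations by the number of unit lattice cubes on which they differ.

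Consider two configurations which differ on a single unit cube. Each of the $b^d$ blocks containing it removes the discrepancy, and at most $Cb^{d-1}$ other blocks are affected by it. By \eqref{eq:ssm}, an update of one of these can be coupled so that, with probability at least $1-b^{-d}$, the results agree beyond distance $C\log b$ from that cube. Such an update creates at most $C\log^db$ discrepancies on average. For a large fixed $b$, path coupling therefore gives contraction at rate at least one.

The block semigroup thus satisfies $|\widetilde T_tg-\gamma^z_\Lambda g|\le2Me^{-t}$. Consequently $h:=\int_0^\infty(\widetilde T_tg-\gamma^z_\Lambda g)dt$ obeys
\[
|h|\le2M,\qquad g-\gamma_\Lambda^zg=\sum_D\big(h-\gamma^z_{\Lambda\cap D}h\big).
\]
The sum has at most $b^dM$ nonzero terms. Applying Step 1 to each of them gives $C_M\le CM^2$. The measurability and locality statements are clear from the construction.\qed

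\end{document}
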